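\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\HK}{HK}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Higher connectors, commutators and nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We introduce $n$-connectors, and identify them in any regular category with Frobenius structures of arity $2^n-1$ in its category of relations. In a variety with a Taylor term, the hypercommutator of $n$ congruences turns out to be the kernel of the universal morphism to a commutative $n$-connector. From this we obtain a representation of all supernilpotent Taylor algebras: a Taylor algebra is $s$-supernilpotent if and only if it embeds in a filtered nilpotent group of degree $s$ so that its operations become polynomial maps. The case $s=1$ is the theorem of Kearnes and Szendrei that abelian Taylor algebras are quasi-affine.
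\end{abstract}
\maketitle

\section{Introduction}

Much of the use of commutator theory comes from the structure that a vanishing commutator produces. In a Mal'tsev variety two congruences have trivial commutator exactly when they admit a connector~\cite{Ped,BG}, and in a congruence modular variety every abelian algebra is affine~\cite{Her}. Kearnes and Szendrei~\cite{KS} found the form that the second fact takes in a \emph{Taylor variety}, that is, under an arbitrary nontrivial idempotent Mal'tsev condition. There, every abelian algebra embeds in an abelian group in such a way that its operations become affine maps.

Bulatov's commutators of higher arity~\cite{Bul} lead from abelian algebras to \emph{supernilpotent} ones~\cite{AM}. Opr\v{s}al~\cite{Opr} described these commutators in Mal'tsev varieties by relations indexed by cubes. Moorhead used such relations to define the \emph{hypercommutator}. He showed that it agrees with Bulatov's commutator in modular varieties~\cite{MooK}, and on constant tuples in Taylor varieties, and deduced that supernilpotent Taylor algebras are nilpotent~\cite{Moo}. For nilpotent algebras of prime power order in modular varieties, Aichinger~\cite{Aich} gave coordinates in an abelian group, at the price of a larger degree of supernilpotence. To our knowledge, however, no counterpart of the theorem of Kearnes and Szendrei has been available beyond the abelian case. This article provides one, by way of a higher form of connector.

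Our starting point is the theorem of Gran, Heunen and Tull~\cite{GHT} that connectors in a regular category $\cat C$ are certain Frobenius structures in $\Rel(\cat C)$ with a ternary multiplication. They asked whether Frobenius structures of higher arity are of any use, and suggested a link with the pseudogroupoids of Janelidze and Pedicchio~\cite{JP}. After recalling higher equivalence relations (in Section~\ref{sec:cubes}), we define \emph{$n$-connectors} and characterise them monoidally, by a multiplication of arity $2^n-1$ (in Section~\ref{sec:connectors}).

Outside Mal'tsev varieties a trivial commutator need not come with a connector: the interval $[0,1]$ with its midpoint operation is abelian, but is not closed under $x-y+z$. We show that in a Taylor variety it always suffices to enlarge the algebra. The hypercommutator of $n$ congruences vanishes if and only if the algebra, together with these congruences, embeds in an $n$-connector in the same variety (Sections~\ref{sec:taylor} and~\ref{sec:envelope}). For $n=2$ it follows that the commutator defined by pseudogroupoids is the symmetric commutator in every Taylor variety.

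When the $n$ congruences are equal, the classes of the enveloping $n$-connector are nilspaces in the sense of higher order Fourier analysis~\cite{HK,ACS}, and they carry compatible Mal'tsev operations (Section~\ref{sec:nilspaces}). This leads to our main result, Theorem~\ref{thm:main}: \emph{a Taylor algebra is $s$-supernilpotent if and only if it is a subalgebra of a filtered group $G=G_1\supseteq\dots\supseteq G_{s+1}=1$ equipped with polynomial operations.} No finiteness assumption is made, the degree is preserved exactly, and the result holds more generally for supernilpotent congruences. For $s=3$ the group already cannot be taken abelian, so the linearisation used in~\cite{KS} does not extend.

We do not know whether the group representation extends to hypercommutators of $n\geq3$ different congruences. For those we prove only the embedding in an $n$-connector.

\section{Higher equivalence relations}\label{sec:cubes}

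This section fixes notation for cubes and recalls the commutators that we use. Algebras are finitary and nonempty.

\subsection*{Cubes}

Write $2=\{0,1\}$ and $\one=(1,\dots,1)\in 2^n$. An \emph{$n$-cube} in a set $A$ is a map $c\colon 2^n\to A$, and its \emph{top} is $c(\one)$. We write $c=\pair{d,e}_i$ when $d$ and $e$ are the restrictions of $c$ to $v_i=0$ and $v_i=1$, its \emph{lower} and \emph{upper facets} in direction $i$. Elements of $A$ are identified with constant cubes of every dimension.

\begin{definition}\cite{Moo}
An \emph{$n$-fold tolerance} on $A$ is a set $\Lambda$ of $n$-cubes, containing the constant ones, such that $\pair{d,e}_i\in\Lambda$ implies $\pair{e,d}_i,\pair{d,d}_i\in\Lambda$. It is an \emph{$n$-fold equivalence relation} when it is also closed under \emph{gluing}:
\[
\pair{d,e}_i,\ \pair{e,f}_i\in\Lambda\implies\pair{d,f}_i\in\Lambda .
\]
If $A$ is an algebra we require $\Lambda$ to be a subalgebra of $A^{2^n}$, and speak of \emph{$n$-fold congruences} rather than equivalence relations. A \emph{morphism} $(A,\Lambda)\to(B,\Gamma)$ is a homomorphism taking $\Lambda$ into $\Gamma$.
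\end{definition}

An $n$-fold tolerance is closed under precomposition with any product of $n$ maps $2\to2$. Its transitive closure in one direction is again an $n$-fold tolerance. Taking such closures in the directions $1,\dots,n,1,\dots,n,\dots$ gives a chain whose union is the $n$-fold congruence that it generates.

If $\Lambda$ is an $n$-fold congruence, its facets in direction $i$ form the $(n-1)$-fold congruence $\partial_i\Lambda=\{d\mid\pair{d,d}_i\in\Lambda\}$, and its edges in direction $i$ form the \emph{edge congruence} $\alpha_i(\Lambda)=\{(x,y)\in A^2\mid\pair{x,y}_i\in\Lambda\}$.

\subsection*{Corners}

Let $\Lambda$ be an $n$-fold equivalence relation. A \emph{corner} is a map $k\colon 2^n\setminus\{\one\}\to A$ whose lower facet in each direction $i$ lies in $\partial_i\Lambda$. We write $K(\Lambda)$ for the set of corners, and $c^-$ for the corner obtained by restricting $c\in\Lambda$. An element $a$ \emph{completes} $k$ if $k=c^-$ and $a=c(\one)$ for some $c\in\Lambda$. We call $\Lambda$ \emph{separated} if no corner has two completions.

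For maps $k,k'\colon 2^n\setminus\{\one\}\to A$, write $k\sim_ik'$ if they agree where $v_i=1$ and their lower facets $d,d'$ in direction $i$ satisfy $\pair{d,d'}_i\in\Lambda$.

\begin{lemma}\label{lem:transport}
If $k$ is a corner and $k\sim_ik'$, then $k'$ is a corner with the same completions. For $c\in\Lambda$ there is a chain $c^-=k_0\sim_1k_1\sim_2\dots\sim_nk_n=c(\one)$.
\end{lemma}
\begin{proof}
We have $d'\in\partial_i\Lambda$. For $j\neq i$, the lower $j$-facet of $k'$ is obtained by gluing those of $\pair{d',d}_i$ and of $k$, so it lies in $\partial_j\Lambda$. Extending $k$ and $k'$ by the same top gives cubes $\pair{d,e}_i$ and $\pair{d',e}_i$, and by gluing one is in $\Lambda$ exactly when the other is. For the chain, take $k_j(v)=c(1,\dots,1,v_{j+1},\dots,v_n)$.
\end{proof}

When $\Lambda$ is an $n$-fold congruence, $K(\Lambda)$ is an algebra and each $\sim_i$ is a congruence on it. We write $\sim$ for their join.

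The \emph{fork} from $a$ to $b$ is the cube with top $b$ and all other vertices $a$. Let $\zeta(\Lambda)$ be the set of pairs whose fork is in $\Lambda$. The next two lemmas are essentially in~\cite{Moo}; compare also the replacement property in~\cite{GMV}.

\begin{lemma}\label{lem:fork}
Let $\Lambda$ be an $n$-fold congruence. Then $\zeta(\Lambda)$ is a congruence, and for $c\in\Lambda$ the completions of $c^-$ form the $\zeta(\Lambda)$-class of $c(\one)$. Any vertex of a cube in $\Lambda$ may be changed within its $\zeta(\Lambda)$-class, and the image of $\Lambda$ in $A/\zeta(\Lambda)$ is a separated $n$-fold congruence.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:transport}, $b$ completes $c^-$ if and only if $(c(\one),b)\in\zeta(\Lambda)$. Taking $c$ to be a fork shows that $\zeta(\Lambda)$ is symmetric and transitive, and it is clearly a reflexive subalgebra. Reflections move any vertex to the top. So $\Lambda$ is the preimage of its image in the quotient, and the last claim follows.
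\end{proof}

\begin{lemma}\label{lem:central}
Let $\Lambda$ be an $n$-fold congruence with $n\geq2$, and $f$ a term. Let $a,b$ be tuples related entrywise by $\zeta(\partial_j\Lambda)$, and $w,w'$ tuples related entrywise by $\alpha_j(\Lambda)$. Then, modulo $\zeta(\Lambda)$,
\[
f(a,w)\equiv f(b,w)\implies f(a,w')\equiv f(b,w').
\]
\end{lemma}
\begin{proof}
Let $d$ be the tuple of $(n-1)$-dimensional forks from $a$ to $b$. The cubes $f(\pair{d,d}_j,\pair{w,w'}_j)$ and $f(a,\pair{w,w'}_j)$ lie in $\Lambda$, and differ only at the tops of their two $j$-facets. By Lemma~\ref{lem:fork}, if they are congruent at one of these vertices then they are congruent at the other.
\end{proof}

\subsection*{Commutators}

For congruences $\alpha_1,\dots,\alpha_n$ on $A$, let $M(\alpha_1,\dots,\alpha_n)$ be the subalgebra of $A^{2^n}$ generated by the cubes $\pair{x,y}_i$ with $(x,y)\in\alpha_i$. Let $\Delta(\alpha_1,\dots,\alpha_n)$ be the $n$-fold congruence that they generate; its edge congruences are the $\alpha_i$.

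A set of cubes satisfies the \emph{term condition} in direction $i$ modulo a congruence $\delta$ if, whenever one of its cubes has all $i$-edges not containing the top in $\delta$, the remaining $i$-edge is in $\delta$ too. Bulatov's commutator $[\alpha_1,\dots,\alpha_n]$ is the least $\delta$ for which $M(\alpha_1,\dots,\alpha_n)$ satisfies this in direction $n$. The \emph{hypercommutator} is defined in the same way from $\Delta$, so Lemma~\ref{lem:fork} gives
\begin{equation}\label{eq:hyper}
[\alpha_1,\dots,\alpha_n]_H=\zeta(\Delta(\alpha_1,\dots,\alpha_n)).
\end{equation}
The \emph{symmetric commutator} of $\alpha$ and $\beta$ is the least $\delta$ for which $M(\alpha,\beta)$ satisfies the term condition in both directions.

A congruence $\theta$ is \emph{$s$-supernilpotent} if $[\theta,\dots,\theta]$, with $s+1$ entries, is the equality relation. An algebra is $s$-supernilpotent if its total congruence is, and \emph{abelian} if this holds for $s=1$.

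A \emph{Taylor term}~\cite{Tay} for a variety is an idempotent term $t$, of arity $N$ say, which for each $i\leq N$ satisfies an identity
\begin{equation}\label{eq:taylor}
t(\dots,x,\dots)=t(\dots,y,\dots)
\end{equation}
in the two variables $x,y$, the displayed arguments being in position $i$. We use the following known results.

\begin{theorem}\label{thm:known}
The following hold in any variety with a Taylor term.
\begin{enumerate}
\item[(a)] \textup{(Moorhead~\cite{Moo})} $[\theta,\dots,\theta]_H=[\theta,\dots,\theta]$ in every arity.
\item[(b)] \textup{(Kearnes and Szendrei~\cite{KS})} Every abelian algebra embeds in an abelian group so that each operation has the form $\sum\kappa_ix_i+c$, for endomorphisms $\kappa_i$ and a constant $c$.
\item[(c)] \textup{(Kearnes and Szendrei~\cite[Corollary~4.5]{KS})} The symmetric commutator equals the linear commutator, and hence the binary hypercommutator, which lies between the two.
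\end{enumerate}
\end{theorem}

\section{Higher connectors}\label{sec:connectors}

The notions of $n$-fold equivalence relation and corner are expressed in regular logic, as is Lemma~\ref{lem:transport} with its proof. They therefore apply in any regular category $\cat C$.

\begin{definition}
An \emph{$n$-connector} is an $n$-fold equivalence relation $\Lambda$ for which restriction $\Lambda\to K(\Lambda)$ is an isomorphism, so that each corner has exactly one completion.

A \emph{cube of corners} is a family $(k_v)_{v\in2^n}$ of corners such that $v\mapsto k_v(u)$ lies in $\Lambda$ for each $u\neq\one$. An $n$-connector is \emph{commutative} if the completions of any cube of corners form a cube in $\Lambda$.
\end{definition}

\begin{example}
A $1$-connector is an equality relation. A $2$-connector is a centralising double equivalence relation, which is the same as a connector~\cite{BG}. The connector $xy^{-1}z$ on the underlying set of a group is commutative exactly when the group is abelian. In a Mal'tsev variety, $\Delta(\alpha_1,\dots,\alpha_n)$ is an $n$-connector exactly when $[\alpha_1,\dots,\alpha_n]$ is trivial~\cite{Opr}.
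\end{example}

\begin{example}\label{ex:HK}
A \emph{filtered group of degree $s$} is a group with a chain of subgroups $G=G_0\supseteq G_1\supseteq\cdots$ such that $[G_i,G_j]\subseteq G_{i+j}$ and $G_{s+1}=1$. For $S\subseteq\{1,\dots,m\}$, let $g^S$ be the $m$-cube with value $g$ where $v_i=1$ for all $i\in S$, and value $1$ elsewhere. The \emph{Host--Kra group} $\HK^m(G)$ is generated by the $g^S$ with $g\in G_{|S|}$. The group $\HK^{s+1}(G)$ is an $(s+1)$-connector, and each of its edge congruences is congruence modulo $G_1$~\cite[Section~2.2]{Can}.

A map $G^r\to G$ is \emph{polynomial} if it takes $\HK^m(G)^r$ into $\HK^m(G)$ for all $m$. This agrees with the usual definition by iterated differences~\cite[Theorem~2.2.14]{Can}. When $s=1$ and $G_0=G_1$, the polynomial maps are the affine ones.
\end{example}

We now describe $n$-connectors monoidally, using the conventions of~\cite[Section~2]{GHT}. Let $A$ be an object of a compact dagger category. For $v\in2^n$ put $A_v=A$ if $v$ has an even number of zeros, and $A_v=A^*$ otherwise. Consider a morphism $\lambda\colon I\to\bigotimes_vA_v$. Bending down all its legs except the top one gives a \emph{multiplication}
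\[
\mu\colon P\to A,\qquad P=\bigotimes_{v\neq\one}A_v^*.
\]
Bending down only the legs with $v_i=0$, and matching each with its neighbour in direction $i$, gives an endomorphism $\lambda_i$ of $\bigotimes_{v_i=0}A_v^*$. Let $p_i\colon P\to P$ be $\lambda_i$ tensored with the identity on the other factors.

\begin{definition}
We call $\lambda$ a \emph{cubical Frobenius $(2^n-1)$-structure} when:
\begin{enumerate}
\item[(F1)] each $\lambda_i$ is a dagger idempotent, $\lambda_i=\lambda_i^\dagger\circ\lambda_i$;
\item[(F2)] $\mu\circ\mu^\dagger=\id_A$;
\item[(F3)] $\mu^\dagger$ is a joint equaliser of $p_1,\dots,p_n$ and $\id_P$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:monoidal}
For a regular category $\cat C$, a subobject of $A^{2^n}$ is an $n$-connector if and only if it is a cubical Frobenius $(2^n-1)$-structure in $\Rel(\cat C)$.
\end{theorem}
\begin{proof}
Call the subobject $\Lambda$. Axiom (F1) says that $\Lambda$ is symmetric and transitive in each direction, which makes it closed under $\pair{d,e}_i\mapsto\pair{d,d}_i$. Axiom (F2) says that $\mu$ is single-valued and that every element is the top of a cube. Together they say that $\Lambda$ is a separated $n$-fold equivalence relation.

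Assume this. Then $p_i$ is the relation $\sim_i$, and $p_i\circ\mu^\dagger=\mu^\dagger$ by Lemma~\ref{lem:transport}. So (F3) says that $g=\mu^\dagger\circ\mu\circ g$ for every relation $g$ such that $p_i\circ g=g$ for all $i$.

Suppose that all corners have completions, and let $g$ be such a relation. If $g(x,k)$, then $k$ is in the range of each $p_i$, so it is a corner and has a completion. Thus $g\leq\mu^\dagger\circ\mu\circ g$. If $k'$ has the same completion, Lemma~\ref{lem:transport} joins $k$ to $k'$ by $2n$ steps of the form $\sim_i$, so $g(x,k')$. This proves (F3).

Conversely, by the same lemma the subobject $K(\Lambda)$, regarded as a relation from $1$ to $P$, is fixed by each $p_i$. By (F3) it is contained in the range of $\mu^\dagger$, so all corners have completions.
\end{proof}

For $n=2$ the multiplication has type $A\otimes A^*\otimes A\to A$. By~\cite[Theorem~6.5]{GHT}, the cubical Frobenius $3$-structures in $\Rel(\cat C)$ are thus the normal dagger Frobenius $3$-structures of that article.

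\section{Taylor terms}\label{sec:taylor}

Fix a Taylor term $t$ of arity $N$. A \emph{$t$-algebra} is a set with an idempotent operation satisfying the identities~\eqref{eq:taylor}. By idempotence, every congruence class of a $t$-algebra is a subalgebra. In this section we show that cubes can be glued, and corners completed, after applying a suitable unary polynomial. The device of singling out one argument in a Taylor identity comes from~\cite{KS,Moo}.

Write $t_i(z;w)$ for $t$ with $z$ in position $i$ and a tuple of parameters $w$ in the other positions. For a word $I=i_1\cdots i_m$ over $\{1,\dots,N\}$ put
\[
t_I(z;w)=t_{i_m}(\cdots t_{i_1}(z;w^1)\cdots;w^m),\qquad w=(w^1,\dots,w^m).
\]
Let $\ell_i(z;x,y)$ and $r_i(z;x,y)$ be the left and right sides of the $i$th identity~\eqref{eq:taylor}, with the $i$th argument replaced by $z$. Both have the form $t_i(z;w)$ with parameters in $\{x,y\}$, and
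\begin{equation}\label{eq:lr}
\ell_i(x;x,y)=r_i(y;x,y),\qquad\ell_i(z;y,y)=r_i(z;y,y).
\end{equation}

\begin{definition}
Let $R$ be a subalgebra of a $t$-algebra $S$, and $\omega$ an infinite word. An \emph{$\omega$-translation over $R$} is a map $t_I(-;w)$ with $I$ a prefix of $\omega$ and all parameters in $R$. We call $R$ \emph{dense} in $S$ if for every $e\in S$ and every $\omega$, some $\omega$-translation over $R$ takes $e$ into $R$.
\end{definition}

An $\omega$-translation followed by a translation along the rest of $\omega$ is again an $\omega$-translation, and translations over $R$ preserve $R$. So if $R$ is dense, any finite subset of $S$ is taken into $R$ by a single $\omega$-translation.

\begin{lemma}\label{lem:glue}
An $n$-fold tolerance $\Lambda$ on a $t$-algebra is dense in its transitive closure in any direction $j$.
\end{lemma}
\begin{proof}
Regard $\Lambda$ as a reflexive, symmetric and compatible relation on the algebra of its $j$-facets. Let $d_0,\dots,d_m$ be a chain for this relation, with $m\geq2$, and let $i$ be any letter. Put $\varphi=\ell_i(-;d_0,d_1)$. Then $\varphi(d_0)=r_i(d_1;d_0,d_1)$ is related to $\varphi(d_2)$, since the $i$th arguments are $d_1$ and $d_2$ and all others lie in $\{d_0,d_1\}$. So $\varphi(d_0),\varphi(d_2),\dots,\varphi(d_m)$ is a shorter chain. The cube $\pair{\varphi(d_0),\varphi(d_m)}_j$ is a translate of $\pair{d_0,d_m}_j$ with parameters $\pair{d_0,d_0}_j,\pair{d_1,d_1}_j\in\Lambda$, and we conclude by induction on $m$.
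\end{proof}

The next argument adapts the way in which a Mal'tsev term fills a corner one facet at a time, as in the strong cube terms of~\cite{Opr}.

\begin{lemma}\label{lem:fill}
For each word $I$ of length $n-1$ there are a $t$-term $g$ and a tuple of $t$-terms $w$, in variables indexed by $2^n\setminus\{\one\}$, such that
\[
t_I(k;w(k))\sim g(k)
\]
for every corner $k$ of every $n$-fold congruence $\Lambda$ on a $t$-algebra. Here $w(k)$ and $g(k)$ are regarded as constant corners. In particular $g(k)$ completes $t_I(k;w(k))$.
\end{lemma}
\begin{proof}
Let $I=i_1\cdots i_{n-1}$, and let $\pi_j\colon2^n\to2^n$ set the $j$th coordinate to $0$. We construct corners $k_j$ and cubes $c_j\in\Lambda$ that agree on the lower facets in directions $1,\dots,j$. Begin with $k_1=k$ and $c_1=k\circ\pi_1$. Given $k_j$ and $c_j$, the cubes
\[
x=c_j,\qquad y=c_j\circ\pi_{j+1},\qquad z=k_j\circ\pi_{j+1}
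\]
lie in $\Lambda$. Put
\[
k_{j+1}=\ell_{i_j}(k_j;x^-,y^-),\qquad c_{j+1}=r_{i_j}(z;x,y).
\]
On the lower facets in directions $1,\dots,j$ we have $k_j=x$ and $z=y$. On the lower facet in direction $j+1$ we have $k_j=z$ and $x=y$. In both cases $k_{j+1}$ and $c_{j+1}$ agree, by~\eqref{eq:lr}.

At the end $k_n=c_n^-$, so $k_n\sim c_n(\one)$ by Lemma~\ref{lem:transport}. The same lemma gives $k_{j+1}\sim\ell_{i_j}(k_j;x(\one),y(\one))$ at each step, because $\sim$ is a congruence. Hence $k_n\sim t_I(k;w)$, where $w$ consists of the elements $x(\one)$ and $y(\one)$ that occurred. Finally, every vertex of $k_j$ and $c_j$ is given by a fixed $t$-term in the entries of $k$.
\end{proof}

\section{Enveloping connectors}\label{sec:envelope}

We first adjoin completions of corners universally. This can be done in any variety. The Taylor term is then used to show that no unexpected identifications occur.

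Call an $n$-fold congruence \emph{isotropic} if it is invariant under permutations of the $n$ directions, and \emph{full} if all its edge congruences are total.

\begin{proposition}\label{prop:envelope}
Let $\Lambda$ be an $n$-fold congruence on an algebra $A$. There is a morphism $\eta\colon(A,\Lambda)\to(\widehat A,\widehat\Lambda)$ to a commutative $n$-connector through which every such morphism factors uniquely. The algebra $\widehat A$ lies in the variety generated by $A$, and each of its elements is obtained from $\eta(A)$ by completing corners finitely many times. If $\Lambda$ is isotropic, or full, then so is $\widehat\Lambda$.
\end{proposition}
\begin{proof}
Let $TA=K(\Lambda)/{\sim}$, and write $[k]$ for the class of a corner. Constant corners give a homomorphism $A\to TA$. Let $\Lambda^T$ consist of the cubes $v\mapsto[k_v]$, where $(k_v)$ is a cube of corners. This is an $n$-fold tolerance on $TA$ containing the image of $\Lambda$. Let $\Lambda^*$ be the $n$-fold congruence that it generates. Put $A^+=TA/\zeta(\Lambda^*)$, and let $\Lambda^+$ be the image of $\Lambda^*$, which is separated by Lemma~\ref{lem:fork}.

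The element $[k]$ completes the image of $k$ in $TA$. Indeed, $k_v(u)=k(v\wedge u)$ defines a cube of corners with $k_\one=k$. For $v\neq\one$, the map $u\mapsto k(v\wedge u)$ is defined on all of $2^n$ and is a cube in $\Lambda$ with top $k(v)$, so $[k_v]=[k(v)]$.

Let $\widehat A$ be the colimit of $A\to A^+\to A^{++}\to\cdots$, and $\widehat\Lambda$ the union of the images of $\Lambda,\Lambda^+,\dots$. Finitely many cubes, and finitely many equations between their vertices, always come from a single stage. Hence $\widehat\Lambda$ is a separated $n$-fold congruence. A corner at one stage is completed at the next, and the completions of a cube of corners form a cube there by the definition of $\Lambda^T$. So $\widehat\Lambda$ is a commutative $n$-connector.

Let $f\colon(A,\Lambda)\to(B,\Gamma)$ be a morphism to a commutative $n$-connector. Sending $k$ to the completion of $f\circ k$ is a homomorphism $K(\Lambda)\to B$, which factors through $TA$ by Lemma~\ref{lem:transport}. It takes $\Lambda^T$ into $\Gamma$ by commutativity, and therefore takes $\Lambda^*$ into $\Gamma$. As $\Gamma$ is separated, it factors through $A^+$. Iterating extends $f$ to $\widehat A$, and the extension is unique because morphisms preserve completions.

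Finally, $\Lambda^T$ is visibly isotropic, or full, when $\Lambda$ is. Both properties pass to $\Lambda^*$, to $\Lambda^+$ and to the colimit.
\end{proof}

We call $(\widehat A,\widehat\Lambda)$ the \emph{enveloping connector}.

\begin{theorem}[Embedding Theorem]\label{thm:embedding}
Let $\Lambda$ be an $n$-fold congruence on an algebra $A$ with a Taylor term. Then the kernel of $\eta\colon A\to\widehat A$ is $\zeta(\Lambda)$, and $\eta^{-1}(\alpha_i(\widehat\Lambda))=\alpha_i(\Lambda)$ for all $i$.
\end{theorem}
\begin{proof}
We begin with an observation. If $\Gamma$ is a commutative $(n-1)$-connector in the directions other than $j$, then
\begin{equation}\label{eq:indiscrete}
\{\pair{d,e}_j\mid d,e\in\Gamma\}
\end{equation}
is a commutative $n$-connector: a corner consists of a cube of $\Gamma$ and a corner of $\Gamma$, and is completed by completing the latter. Start with the equality relation on $A/\alpha_i(\Lambda)$ in direction $i$, and add the other directions in this way. The quotient map is a morphism to the resulting connector, so it factors through $\eta$. This proves the second claim.

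The kernel of $\eta$ contains $\zeta(\Lambda)$ because $\widehat\Lambda$ is separated. For the converse, by Lemma~\ref{lem:fork} and the universal property we may assume that $\Lambda$ is separated, and must show that $\eta(a)\neq\eta(b)$ when $a\neq b$. We use induction on $n$, the case $n=1$ being trivial.

Suppose that $(a,b)\notin\zeta(\partial_j\Lambda)$ for some $j$. By induction, some morphism from $(A,\partial_j\Lambda)$ to a commutative $(n-1)$-connector keeps $a$ and $b$ apart. It is also a morphism from $(A,\Lambda)$ to~\eqref{eq:indiscrete}, so $\eta(a)\neq\eta(b)$.

We may thus assume that $(a,b)\in\zeta(\partial_j\Lambda)$ for all $j$. This property passes to the images of $a,b$ in $A^+$, and $\Lambda^+$ is again separated. It is therefore enough to show that these images are distinct, since the argument then applies at every stage. Note that $A\to TA$ is injective by Lemma~\ref{lem:transport}. We regard it as an inclusion, so that $[k]=x\in A$ exactly when $x$ completes $k$. Let $X$ be the class of $a$ under $\theta=\bigvee_j\alpha_j(\Lambda)$. It is a $t$-algebra containing $b$.

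\emph{Step 1: there is an infinite word $\omega$ such that no $\omega$-translation over $X$ identifies $a$ and $b$.}
If $x\neq y$, pass from $t(x,\dots,x)=x$ to $t(y,\dots,y)=y$ by changing one argument at a time. This gives a letter $i$ and parameters $w$ in $\{x,y\}$ with $t_i(x;w)\neq t_i(y;w)$. Repeating, we obtain $\omega$ such that each prefix $I$ satisfies $t_I(a;w)\neq t_I(b;w)$ for some parameters $w$ in $X$. By Lemma~\ref{lem:central} this inequality is unaffected when the parameters are moved along any $\alpha_j(\Lambda)$. So it holds for all parameters in $X$.

\emph{Step 2: a chain of dense subalgebras.}
Put $\Lambda_0=\Lambda\cap X^{2^n}$ and $\Lambda_1=\Lambda^T\cap X^{2^n}$. These are $n$-fold tolerances on the $t$-algebra $X$. Define $\Lambda_2,\Lambda_3,\dots$ from $\Lambda_1$ by taking transitive closures in the $n$ directions cyclically. We claim that each $\Lambda_m$ is dense in $\Lambda_{m+1}$.

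For $m\geq1$ this is Lemma~\ref{lem:glue}. For $m=0$, let $v\mapsto[k_v]$ be a cube in $\Lambda_1$, given by a cube of corners. Each $k_v$ is completed by an element of $X$, so its entries lie in $X$. For any word $I$ of length $n-1$, Lemma~\ref{lem:fill} gives
\[
t_I([k_v];w(k_v))=g(k_v)\qquad(v\in2^n).
\]
The cubes $v\mapsto w(k_v)$ and $v\mapsto g(k_v)$ are obtained by applying $t$-terms to the cubes $v\mapsto k_v(u)$ of $\Lambda_0$. They therefore lie in $\Lambda_0$, which proves the claim.

\emph{Step 3: the fork from $a$ to $b$ is not in $\Lambda^*$.}
The entries of a corner lie in a single $\theta$-class, and this class is unchanged by $\sim$. The resulting map $TA\to A/\theta$ is constant on each cube of $\Lambda^T$, and hence on each cube of $\Lambda^*$. Let $Y$ be its fibre over $X$. By Lemma~\ref{lem:fill}, $X$ is dense in $Y$.

Suppose that the fork lies in $\Lambda^*$. It is then glued from finitely many cubes of $\Lambda^T$, all with vertices in $Y$. Choose an $\omega$-translation $\varphi$ over $X$ that takes all these vertices into $X$. Since $\varphi$ preserves $\Lambda^T$ and respects gluing, the fork from $\varphi(a)$ to $\varphi(b)$ lies in some $\Lambda_m$, as does the constant cube $\varphi(a)$.

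By Step 2 we can continue along $\omega$ and translate these two cubes simultaneously into $\Lambda_{m-1}$, then into $\Lambda_{m-2}$, and eventually into $\Lambda_0$. The parameters are now cubes with vertices in $X$. The two resulting cubes still agree away from the top, so they are equal, as $\Lambda$ is separated. But their tops are the images of $a$ and $b$ under a single $\omega$-translation over $X$. This contradicts Step 1.
\end{proof}

\begin{corollary}\label{cor:hyper}
Let $\alpha_1,\dots,\alpha_n$ be congruences on an algebra $A$ in a Taylor variety $\mathcal V$. Then $[\alpha_1,\dots,\alpha_n]_H$ is the kernel of the universal homomorphism from $A$ to a commutative $n$-connector that takes each $\alpha_i$ into the $i$th edge congruence. It is trivial if and only if $A$ is a subalgebra of some $B\in\mathcal V$ carrying an $n$-connector whose edge congruences restrict to $\alpha_1,\dots,\alpha_n$.
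\end{corollary}
\begin{proof}
A homomorphism takes each $\alpha_i$ into $\alpha_i(\Gamma)$ exactly when it takes $\Delta(\alpha_1,\dots,\alpha_n)$ into $\Gamma$. Now use~\eqref{eq:hyper}, Theorem~\ref{thm:embedding}, and the fact that every $n$-connector is separated.
\end{proof}

By Theorem~\ref{thm:monoidal}, the $n$-ary hypercommutator in a Taylor variety is thus determined by the cubical Frobenius $(2^n-1)$-structures in $\Rel(\mathcal V)$.

\subsection*{Pseudogroupoids}

Consider a span of algebras with apex $B$ whose legs have kernels $R$ and $S$. A \emph{rectangle} is a tuple $(x,y,u,z)$ with $xRy$, $ySz$, $xSu$ and $uRz$. An internal \emph{pseudogroupoid}~\cite{JP} is given by a homomorphism $m$ from the algebra of rectangles to $B$. Among its axioms are that $m$ does not depend on $u$, and that $m(x,y,u,y)=x$ and $m(y,y,u,z)=z$. Every connector $p$ gives a pseudogroupoid, with $m(x,y,u,z)=p(x,y,z)$. The commutator of Janelidze and Pedicchio is the kernel on $A$ of the universal morphism from the span $A/\alpha\leftarrow A\to A/\beta$ to an internal pseudogroupoid. They showed that it is the usual commutator in modular varieties.

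\begin{corollary}
In a Taylor variety, the commutator of Janelidze and Pedicchio is the symmetric commutator.
\end{corollary}
\begin{proof}
In a pseudogroupoid the equation $m(x,y,u,z)=u$ holds on the generators of $M(R,S)$, and hence on all of it. So a member of $M(R,S)$ is determined by its corner, which gives the term condition in both directions. The kernel of any morphism to a pseudogroupoid therefore contains the symmetric commutator. By Corollary~\ref{cor:hyper} and Theorem~\ref{thm:known}(c), the morphism to the enveloping connector has exactly this kernel.
\end{proof}

\section{Nilspaces and Mal'tsev operations}\label{sec:nilspaces}

The enveloping connector was built by completing corners of dimension $n$ only. We now show that in the full isotropic case a Taylor term forces corners of all dimensions to have completions. Throughout, $n\geq2$.

A \emph{cube map} $2^l\to2^m$ is a map each of whose coordinates depends on at most one variable. For an isotropic $n$-fold congruence $\Lambda$ on $B$ and $m\geq0$, put
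\[
\Lambda^m=\{c\colon2^m\to B\mid c\circ\sigma\in\Lambda\text{ for all cube maps }\sigma\colon2^n\to2^m\}.
\]
The family $(\Lambda^m)$ is closed under precomposition with cube maps, and any operation preserving $\Lambda$ preserves every $\Lambda^m$.

\begin{lemma}\label{lem:cubespace}
We have $\Lambda^n=\Lambda$. Hence for $m\leq n$, the set $\Lambda^m$ is the $m$-fold congruence of $m$-dimensional faces of $\Lambda$.
\end{lemma}
\begin{proof}
The cube maps $2^n\to2^n$ are generated by the permutations, the products of maps $2\to2$, and $v\mapsto(v_1,v_1,v_3,\dots,v_n)$. Only the last needs attention. If $c\in\Lambda$, then the cubes $v\mapsto c(v_1,0,v_3,\dots,v_n)$ and $v\mapsto c(1,v_1,v_3,\dots,v_n)$ lie in $\Lambda$, the second by isotropy. Gluing them in direction $1$ gives $v\mapsto c(v_1,v_1,v_3,\dots,v_n)$.
\end{proof}

An \emph{$m$-corner} is a map $2^m\setminus\{\one\}\to B$ whose lower facets lie in $\Lambda^{m-1}$. The following says that $(B,(\Lambda^m))$ is an $(n-1)$-step \emph{nilspace}. The extension along a down-set at the end of the proof is a standard device in that theory~\cite{ACS,Can}.

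\begin{proposition}\label{prop:kan}
Let $\Lambda$ be a full, isotropic, commutative $n$-connector on a $t$-algebra $B$. Then for all $m\geq1$, every $m$-corner extends to a cube in $\Lambda^m$.
\end{proposition}
\begin{proof}
Let $k$ be an $m$-corner, and suppose first that $m\geq n$. For $x\in2^m$ define an $n$-corner by $k_x(u)=k(x\wedge(u,1,\dots,1))$, and let $c(x)$ be its completion. For fixed $u\neq\one$ the map $x\mapsto k_x(u)$ factors through a lower facet of $k$ by a cube map, so it lies in $\Lambda^m$. Thus $(k_{\sigma(v)})_v$ is a cube of corners for each cube map $\sigma\colon2^n\to2^m$, and commutativity gives $c\in\Lambda^m$. For $x\neq\one$ the formula for $k_x$ defines a cube in $\Lambda$ with top $k(x)$, so $c(x)=k(x)$.

The case $m=1$ is trivial. Let $2\leq m<n$, and assume inductively that corners of every dimension greater than $m$ can be completed. Fix $o\in B$, and let $W$ be the set of words of length $m-1$.

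We first show that for each $I\in W$ the corner $t_I(k;o)$, with all parameters equal to $o$, has a completion $e_I$. By Lemma~\ref{lem:fill} there are constant parameters $w$ and a cube $c\in\Lambda^m$ with $c^-=t_I(k;w)$. Place $c$ on the lower facet of $2^{m+1}$ in direction $m+1$, and $t_I(k;o)$ on the upper one. The result is an $(m+1)$-corner. Indeed, if $d$ is the lower facet of $k$ in a direction $i\leq m$, then the corresponding facet is $t_I(\pair{d,d}_{m+1};\pair{w,o}_{m+1})$, which lies in $\Lambda^m$ by fullness. Completing this corner gives $e_I$.

Now let $\tau$ be the term with variables indexed by $W$ that is obtained by substituting $t$ into all arguments of itself, to depth $m-1$. By idempotence, putting $z$ for the variable $I$ and $o$ for all others gives $t_I(z;o)$. In the cube $(2^m)^W$, let $\one_I$ be the vertex whose $I$th block is $\one$ and whose other blocks are zero. The set
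\[
D=(2^m\setminus\{\one\})^W\cup\{\one_I\mid I\in W\}
\]
is a down-set, and contains every vertex with at most $m$ nonzero coordinates. From now on take $o=k(0,\dots,0)$, and define $h\colon D\to B$ by
\[
h((v_I)_{I\in W})=\tau((k(v_I))_{I\in W})\quad\text{if all }v_I\neq\one,\qquad h(\one_I)=e_I.
\]
For each $x\in D$ the restriction of $h$ to the face $\{y\mid y\leq x\}$ belongs to the family $(\Lambda^l)$. For $x=\one_I$ this is the choice of $e_I$. For the other $x$ it holds because each block stays in a lower facet of $k$, and $\tau$ preserves cubes.

Extend $h$ to the remaining vertices, in order of their number of nonzero coordinates, keeping this property. Each step asks for the completion of a corner of dimension greater than $m$, which exists. We obtain $h\in\Lambda^{m|W|}$. Its diagonal $v\mapsto h(v,\dots,v)$ lies in $\Lambda^m$, and at $v\neq\one$ takes the value $\tau(k(v),\dots,k(v))=k(v)$.
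\end{proof}

Under the same assumptions put $\zeta_j=\zeta(\Lambda^j)$ for $1\leq j\leq n$. These equivalence relations decrease from the total relation $\zeta_1$ to the equality $\zeta_n$, and are respected by every operation that preserves $\Lambda$. By Lemma~\ref{lem:central}, applied to $\Lambda^{j+1}$, they form a central series for any set of such operations.

\begin{proposition}\label{prop:maltsev}
Let $\Lambda$ be a full, isotropic, commutative $n$-connector on a $t$-algebra $B$. Then there is an operation $p\colon B^3\to B$ that preserves $\Lambda$ and satisfies $p(x,y,y)=x=p(y,y,x)$.
\end{proposition}
\begin{proof}
Let $F$ be the free $t$-algebra on $x_1,x_2,x_3$, equipped with the $n$-fold congruence $\Delta$ of $n$ copies of its total congruence. Its enveloping connector $\widehat F$ is full and isotropic. As $\Lambda$ is full, evaluation at $b\in B^3$ is a morphism $(F,\Delta)\to(B,\Lambda)$, and so extends to $\varepsilon_b\colon\widehat F\to B$. Each $f\in\widehat F$ thus defines an operation $b\mapsto\varepsilon_b(f)$ on $B$.

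All these operations are idempotent and preserve $\Lambda$. This is clear when $f$ comes from $F$. It passes from the entries of a corner to its completion, because $\varepsilon_b$ preserves completions, a constant corner is completed by its value, and $\Lambda$ is commutative.

By Proposition~\ref{prop:kan}, the $2$-corner of $\widehat F$ with $x_2$ at the origin and $x_1,x_3$ at its neighbours has a completion $f_0$. Let $q$ be the operation that $f_0$ defines. We claim that for $j<n$,
\begin{equation}\label{eq:difference}
(x,y)\in\zeta_j\implies(q(x,y,y),x)\in\zeta_{j+1}\ \text{ and }\ (q(y,y,x),x)\in\zeta_{j+1}.
\end{equation}

Let $C$ be a $\zeta_j$-class. The $t$-algebra $C/\zeta_{j+1}$ is abelian, so by Theorem~\ref{thm:known}(b) it embeds in an abelian group $Z$ on which $t$ is affine. Translate it so that it contains $0$; then $t=\sum\kappa_ix_i$. It is closed under each $\kappa_i=t_i(-;0)$, so we may assume that it generates $Z$, and then $\sum\kappa_i=1$. The \emph{affine cubes} $v\mapsto z_0+\sum v_iz_i$ form a full commutative $n$-connector on $(Z,t)$.

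For $b\in C^3$ the homomorphism $\varepsilon_b$ takes values in $C$, as the operations above are idempotent and respect $\zeta_j$. It thus induces a homomorphism $h\colon\widehat F\to Z$. By the universal property there is also a homomorphism $h'\colon\widehat F\to Z$ that agrees with $h$ on the image of $F$ and takes cubes to affine cubes. We show that $h=h'$. Suppose that they agree on the entries of a corner $k$ with completion $e$. For each word $I=i_1\cdots i_{n-1}$, Lemma~\ref{lem:fill} and uniqueness of completions give $t_I(e;w(k))=g(k)$. Applying $h$ and $h'$ and subtracting,
\[
\kappa_{i_{n-1}}\cdots\kappa_{i_1}\bigl(h(e)-h'(e)\bigr)=0 .
\]
Summing over all $I$ gives $h(e)=h'(e)$. So $h=h'$, whence $h(f_0)=h(x_1)-h(x_2)+h(x_3)$. This proves~\eqref{eq:difference}.

It remains to pass from $q$ to $p$, by the usual argument for solvable algebras with a weak difference term (compare~\cite{KK}). Let $E$ be the subalgebra of $(B,q)^{B^3}$ generated by the three projections, and $Z_j$ its congruence given by $\zeta_j$ at every point. We show by downward induction on $i+j$ that congruences $\alpha\leq Z_i$ and $\beta\leq Z_j$ of $E$ permute. This is trivial if $i$ or $j$ is $n$. Otherwise put $\alpha'=\alpha\cap Z_{i+1}$ and $\beta'=\beta\cap Z_{j+1}$. If $x\mathrel\alpha y\mathrel\beta z$, then~\eqref{eq:difference} gives
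\[
x\mathrel{\alpha'}q(x,y,y)\mathrel\beta q(x,y,z)\mathrel\alpha q(y,y,z)\mathrel{\beta'}z .
\]
By induction $\alpha'$ permutes with $\beta$, and $\beta'$ with $\alpha$. Composing relations from left to right, $\alpha\beta\subseteq\alpha'\beta\alpha\beta'=\beta\alpha\beta'=\beta\alpha$, as required.

Take $\alpha$ to be agreement on all triples $(y,y,z)$, and $\beta$ agreement on all triples $(x,y,y)$. The projections satisfy $\mathrm{pr}_1\mathrel\alpha\mathrm{pr}_2\mathrel\beta\mathrm{pr}_3$, so there is $p\in E$ with $\mathrm{pr}_1\mathrel\beta p\mathrel\alpha\mathrm{pr}_3$. This is a Mal'tsev operation, and it preserves $\Lambda$ because it is a term in $q$.
\end{proof}

\section{Relating supernilpotent algebras and nilpotent groups}\label{sec:groups}

The last ingredient is the passage from a Mal'tsev operation to a group. We use the following fact~\cite[Corollary~7.4]{FM}: in a nilpotent algebra with a Mal'tsev term $p$, each map $p(-,b,c)$ is a bijection.

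\begin{proposition}\label{prop:retract}
Let $\Lambda$ be a full, isotropic, commutative $n$-connector on a $t$-algebra $B$. Then there are a filtered group $G=G_0=G_1$ of degree $n-1$ and maps $\iota\colon B\to G$ and $\rho\colon G\to B$ with $\rho\circ\iota=\id_B$, such that $\iota$ takes $\Lambda^m$ into $\HK^m(G)$ and $\rho$ takes $\HK^m(G)$ into $\Lambda^m$ for all $m$.
\end{proposition}
\begin{proof}
Take $p$ from Proposition~\ref{prop:maltsev}, and fix $o\in B$. The algebra $(B,p)$ is nilpotent, with central series $(\zeta_j)$. So $\iota(x)=p(-,o,x)$ is a permutation of $B$. Let $G$ be the group generated by these permutations, and put $\rho(g)=g(o)$. Then $\rho\circ\iota=\id_B$ and $\iota(o)=1$.

Let $\Gamma^m\leq G^{2^m}$ be generated by the cubes $\iota\circ c$ with $c\in\Lambda^m$. Such a generator acts vertexwise on $\Lambda^m$ as $p(-,o,c)$. This is a bijection of $\Lambda^m$, since $(\Lambda^m,p)$ is a subalgebra of a power of $(B,p)$ and hence nilpotent. So all of $\Gamma^m$ preserves $\Lambda^m$. Acting on the constant cube $o$ shows that $\rho$ takes $\Gamma^m$ into $\Lambda^m$.

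It remains to find a filtration with $\Gamma^m=\HK^m(G)$, which is done by the familiar factorisation of cubes along faces~\cite[Section~2.2]{Can}. The family $(\Gamma^m)$ is closed under precomposition with cube maps, because its generators are. Let $G_j$ be the subgroup of those $g$ whose $j$-dimensional fork from $1$ to $g$ lies in $\Gamma^j$. With the notation of Example~\ref{ex:HK}, it follows that $g^S\in\Gamma^m$ if and only if $g\in G_{|S|}$.

Restricting a fork to an upper facet gives $G_{j+1}\subseteq G_j$. The identity $[g^S,h^{S'}]=[g,h]^{S\cup S'}$, for disjoint $S$ and $S'$, gives $[G_i,G_j]\subseteq G_{i+j}$. We have $G_1=G$, since $(o,x)\in\Lambda^1$ for all $x$. If $g\in G_n$, then acting on a constant cube $x$ puts the fork from $x$ to $g(x)$ in $\Lambda$, so $g(x)=x$. Thus $G_n=1$.

Clearly $\HK^m(G)\subseteq\Gamma^m$. Conversely let $\gamma\in\Gamma^m$, and list the vertices in order of their number of nonzero coordinates. Let $v$ be the first with $g=\gamma(v)\neq1$, and let $S$ be its support. The face of $\gamma$ below $v$ is a fork, so $g\in G_{|S|}$. The cube $(g^S)^{-1}\gamma\in\Gamma^m$ is trivial at $v$ and at all earlier vertices. Repeating this shows that $\gamma\in\HK^m(G)$.
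\end{proof}

\begin{theorem}[Representation Theorem]\label{thm:main}
Let $\theta$ be a congruence on an algebra $A$ in a Taylor variety $\mathcal V$, and let $s\geq1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\theta$ is $s$-supernilpotent;
\item[(ii)] $A$ is a subalgebra of some $B\in\mathcal V$ that can be expanded by a Mal'tsev operation $p$ so that $\theta$ is the restriction of an $s$-supernilpotent congruence of the expanded algebra;
\item[(iii)] $A$ can be identified with a subset of a filtered nilpotent group $G$ of degree $s$ so that each operation of $A$ is the restriction of a polynomial map, and $\theta$ is the restriction of congruence modulo $G_1$.
\end{enumerate}
If $\theta$ is the total congruence, one may take the total congruence in \textup{(ii)} and $G=G_1$ in \textup{(iii)}.
\end{theorem}
\begin{proof}
The term condition passes to reducts and subalgebras, so (ii) implies (i). Under (iii), the algebra $M(\theta,\dots,\theta)$ of dimension $s+1$ is contained in $\HK^{s+1}(G)$, which is separated. This gives (i) as well.

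Assume (i), and put $n=s+1$. By Theorem~\ref{thm:known}(a) and~\eqref{eq:hyper}, the isotropic $n$-fold congruence $\Delta(\theta,\dots,\theta)$ is separated. Let $(B,\Lambda)$ be its enveloping connector. Then $B\in\mathcal V$ and $\Lambda$ is isotropic, so its edge congruences are all equal, say to $\widehat\theta$. By Theorem~\ref{thm:embedding}, $A$ is a subalgebra of $B$ and $\widehat\theta$ restricts to $\theta$.

Each $\widehat\theta$-class $C$ is a $t$-algebra on which $\Lambda$ restricts to a full, isotropic, commutative $n$-connector. Let $G_C$, $\iota_C$ and $\rho_C$ be as in Proposition~\ref{prop:retract}. If $\theta$ is total then $\Lambda$ is full and there is only one class; we take these as $G$, $\iota$ and $\rho$.

In general, let $H$ be the free abelian group on the set of classes, and choose a map $h\mapsto C(h)$ from $H$ to that set which fixes each class. Put $G=H\times\prod_CG_C$, with $G_j=\prod_C(G_C)_j$ for $j\geq1$. For $x\in C$, let $\iota(x)$ have component $C$ in $H$, component $\iota_C(x)$ in $G_C$, and trivial components elsewhere. Let $\rho(h,g)=\rho_{C(h)}(g_{C(h)})$.

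Then $\rho\circ\iota=\id_B$, and $\iota$ pulls congruence modulo $G_1$ back to $\widehat\theta$. A cube in $\Lambda^m$ lies in a single class, and a cube in $\HK^m(G)$ has constant $H$-component. So again $\iota$ takes $\Lambda^m$ into $\HK^m(G)$, and $\rho$ takes $\HK^m(G)$ into $\Lambda^m$.

For an $r$-ary operation $f$ of $B$, the map $\iota\circ f\circ\rho^r\colon G^r\to G$ is therefore polynomial, and it restricts to $f$ along $\iota$. This proves (iii). Finally,
\[
p(x,y,z)=\rho\bigl(\iota(x)\,\iota(y)^{-1}\,\iota(z)\bigr)
\]
is a Mal'tsev operation on $B$ that preserves $\Lambda$. In the expanded algebra, $M(\widehat\theta,\dots,\widehat\theta)$ is thus contained in the separated relation $\Lambda$, which proves (ii).
\end{proof}

\begin{remark}
The group $G$ cannot always be taken abelian. Rips~\cite{Rips} constructed a finite group $A$ of nilpotency class $3$ with an element $a\neq1$ such that $a-1$ lies in the fourth power of the augmentation ideal of $\mathbb ZA$. This group is $3$-supernilpotent, as its lower central series and the implication from (iii) to (i) show. Suppose that $\iota\colon A\to G$ were a representation as in (iii), with $G$ abelian of degree $3$. Every cube in $\HK^4(G)$ then has alternating sum zero. Applying this to the images of the cubes $v\mapsto a_1^{v_1}a_2^{v_2}a_3^{v_3}a_4^{v_4}$ shows that the linear extension of $\iota$ kills every product $(a_1-1)\cdots(a_4-1)$. These products span the fourth power of the augmentation ideal, so $\iota(a)=\iota(1)$, a contradiction.
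\end{remark}

\begin{remark}
Neither Theorem~\ref{thm:embedding} nor Theorem~\ref{thm:main} holds in all varieties, so having a Taylor term is the weakest idempotent Mal'tsev condition that implies either. For the first, the connector $xy^{-1}z$ on the underlying set of a nonabelian group is separated, but embeds in no commutative connector. For the second, the algebras in (iii) with $G=G_1$ are nilpotent, whereas Moore and Moorhead~\cite{MM} have constructed supernilpotent algebras that are not.
\end{remark}

\end{document}
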